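\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=25mm]{geometry}

\newcommand{\X}{\mathfrak X}
\newcommand{\F}{\mathbb F}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hall}{Hall}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cay}{Cay}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Probl}{Problem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Pro}[Lemma]{Proposition}

\title{The $\X$-submaximal subgroups:\\ classification in all minimal nonsolvable groups\\ and undecidability in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a class of finite groups closed under subgroups, quotients and extensions. A subgroup of a finite group $G$ is $\X$-submaximal if it is the intersection of $G$ with a maximal $\X$-subgroup of a finite group containing $G$ subnormally. In 1979 Wielandt asked for a description of these subgroups in the minimal nonsolvable groups. Guo and Revin treated the simple ones, and the problem remained open when $\Phi(G)\ne1$. We solve it for all minimal nonsolvable groups and all $\X$. More generally, if $S=G/\Phi(G)$ is any nonabelian simple group, then the $\X$-submaximal subgroups of $G$ are determined by the group of automorphisms of $S$ that lift to $G$. Every group between $\Inn(S)$ and $\Aut(S)$ arises in this way, and $\Phi(G)$ may be taken to be a $p$-group for any prime $p$ dividing $|S|$. This answers a question of Revin and Zavarnitsine. Finally, we show that no effective description exists for arbitrary finite groups: $\X$-submaximality is algorithmically undecidable whenever $\X$ contains a group of order $6$ and is not the class of all finite groups.

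\smallskip
\noindent{\bf Key words:} minimal nonsolvable group, $\X$-submaximal subgroup, pronormal subgroup, Frattini extension, undecidability.
\end{abstract}

\section{Introduction}

Groups are finite, apart from the profinite groups of Section~\ref{S3} and the finitely presented groups of Section~\ref{S4}. We write $\pi(G)$ for the set of prime divisors of $|G|$. If $\pi$ is a set of primes, then $\pi'$ is its complement, $n_\pi$ is the $\pi$-part of an integer $n$, and $\Hall_\pi(G)$ is the set of $\pi$-Hall subgroups of $G$. A nonabelian simple group $S$ is identified with $\Inn(S)$.

Throughout, $\X$ is a {\it complete class}, that is, a nonempty class of finite groups closed under subgroups, quotients and extensions, and $\pi$ is the set of primes $p$ such that $\X$ contains a group of order $p$. The main examples are the class of all $\pi$-groups and the class of solvable groups. Let $\m_\X(G)$ be the set of {\it $\X$-maximal} subgroups of $G$, the maximal ones among its $\X$-subgroups. Following Wielandt \cite{W80}, we call $H\le G$ {\it $\X$-submaximal}, and write $H\in\sm_\X(G)$, if $G$ can be embedded as a subnormal subgroup in a group $Y$ so that $H=G\cap K$ for some $K\in\m_\X(Y)$. For the class of all $\pi$-groups one speaks of $\pi$-submaximal subgroups. The basic restriction on these subgroups is the following; see \cite{RSV} for a proof.

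\begin{Prop}[Wielandt--Hartley theorem]\label{WH}
If $H\in\sm_\X(G)$, then $N_G(H)/H$ is a $\pi'$-group.
\end{Prop}

The definition places no bound on $Y$, and so it is hard to show that a subgroup is not submaximal. For a nonabelian simple group $S$ one may take $Y=\Aut(S)$ \cite[5.3]{W80}. On the other hand, even for almost simple groups one cannot require the embedding to be normal \cite{RSV}.

A subgroup $H\le G$ is {\it pronormal} if $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$ for all $g\in G$. It is {\it intravariant} if $\Aut(G)$ preserves its conjugacy class. A nonsolvable group is {\it minimal nonsolvable} if its proper subgroups are solvable.

\begin{Probl}[{Wielandt \cite[Frage (g)]{W80}}]\label{P1}
Find the $\pi$-submaximal subgroups of the minimal nonsolvable groups, and decide when they are pronormal, intravariant, or conjugate under automorphisms.
\end{Probl}

A group $G$ is minimal nonsolvable exactly when $S=G/\Phi(G)$ is a minimal simple group. By Thompson's theorem \cite{Th}, these simple groups are $L_2(2^p)$ with $p$ prime, $L_2(3^p)$ and $Sz(2^p)$ with $p$ an odd prime, $L_2(q)$ with $q>3$ a prime and $q\equiv\pm2\pmod5$, and $L_3(3)$.

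Guo and Revin \cite{GR} classified the $\pi$-submaximal subgroups of these simple groups. They also proved that a $\pi$-submaximal subgroup of $G$ is pronormal and has a $\pi$-submaximal image in $S$. Later Revin and Zavarnitsine \cite{RZ1,RZ3} found groups $G$ in which some $\pi$-submaximal subgroup of $S$ is not such an image. So Problem~\ref{P1} was still open, and they formulated what remained as follows.

\begin{Probl}[{\cite[Problem B]{RZ3}}]\label{P2}
Let $G$ be minimal nonsolvable. When is a $\pi$-submaximal subgroup of $G/\Phi(G)$ which is not $\pi$-maximal the image of a $\pi$-submaximal subgroup of $G$?
\end{Probl}

In their examples $\Phi(G)$ is a $\pi$-group. At the end of \cite{RZ2} they ask whether lifting can also fail when $\Phi(G)$ is a $\pi'$-group. The closest earlier result to ours is \cite[Proposition~1]{RZ2}: one may take $Y\le\Aut(G)$ if $G$ has a unique minimal normal subgroup $V$, this subgroup is abelian and noncentral, and $G/V$ is nonabelian simple. The groups $\Aut(G)$ were computed for several such extensions of $L_2(q)$ in \cite{RZ3,Z}.

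We first obtain an exact reduction in which the kernel may have any length. A group is {\it $\X$-separable} if each of its composition factors is an $\X$-group or a $\pi'$-group. For a nonabelian simple group $S$ and $S\le\Gamma\le\Aut(S)$, put
$$\sm_\X(S,\Gamma)=\{S\cap L\mid L\in\m_\X(\Gamma)\}.$$
If $G$ has a unique maximal normal subgroup $N$ and $S=G/N$ is nonabelian, let $\Gamma(G)$ be the image of $\Aut(G)$ in $\Aut(S)$. Thus $S\le\Gamma(G)\le\Aut(S)$.

\begin{Theo}\label{T1}
Suppose that $G$ has a unique maximal normal subgroup $N$, that $N$ is $\X$-separable, and that $S=G/N$ is nonabelian. For $H\le G$ the following are equivalent.
\begin{itemize}
\item[$(a)$] $H\in\sm_\X(G)$.
\item[$(b)$] $H\in\Hall_\pi(HN)$ and $HN/N\in\sm_\X(S,\Gamma(G))$.
\item[$(c)$] $H=G\cap K$ for some $K\in\m_\X(G\rtimes\Aut(G))$.
\end{itemize}
The map $H\mapsto HN/N$ induces an $\Aut(G)$-equivariant bijection from the $G$-classes in $\sm_\X(G)$ to the $S$-classes in $\sm_\X(S,\Gamma(G))$. A subgroup $H\in\sm_\X(G)$ is $\X$-maximal (respectively, pronormal) in $G$ if and only if $HN/N$ is so in $S$.
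\end{Theo}

The hypothesis holds, with $N=\Phi(G)$, whenever $G/\Phi(G)$ is nonabelian simple. This leads to a full solution of Problems~\ref{P1} and~\ref{P2}, for every complete class. We leave aside two trivial cases: $\sm_\X(G)=\{G\}$ if $G\in\X$, and $\sm_\X(G)=\{1\}$ if $G$ is a $\pi'$-group.

\begin{Theo}\label{T2}
Let $G$ be a minimal nonsolvable group, $S=G/\Phi(G)$, $G\notin\X$ and $\pi\cap\pi(G)\neq\varnothing$. The $\X$-submaximal subgroups of $G$ are exactly the $\pi$-Hall subgroups of the preimages in $G$ of the subgroups listed for $S$ in Tables~\ref{tL}--\ref{t3}, where the exceptional entries are included if and only if $\Gamma(G)\ne S$. Moreover:
\begin{itemize}
\item[$(1)$] each included entry gives as many conjugacy classes of $G$ as shown under {\rm NCC}, and distinct entries give distinct classes;
\item[$(2)$] such a subgroup is $\X$-maximal in $G$ if and only if its entry is not exceptional;
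\item[$(3)$] all these subgroups are pronormal in $G$;
\item[$(4)$] all of them are intravariant, except when ${\rm NCC}=2$ and $\Gamma(G)\ne S$; in that case $\Aut(G)$ interchanges the two classes.
\end{itemize}
\end{Theo}

\begin{Cor}\label{C1}
Let $G$ be minimal nonsolvable and $S=G/\Phi(G)$. A subgroup in $\sm_\X(S)\setminus\m_\X(S)$ is the image of an $\X$-submaximal subgroup of $G$ if and only if some automorphism of $G$ induces an outer automorphism of $S$.
\end{Cor}

The invariant $\Gamma(G)$ cannot be removed from these statements, since it takes all possible values.

\begin{Theo}\label{T3}
Let $S$ be a nonabelian simple group, $p\in\pi(S)$ and $S\le\Gamma\le\Aut(S)$. There are infinitely many groups $G$ such that $\Phi(G)$ is a $p$-group, $G/\Phi(G)\cong S$ and $\Gamma(G)=\Gamma$.
\end{Theo}

Taking $S=\Gamma=L_2(7)$ and $p=7$ in Theorem~\ref{T3} and applying Theorem~\ref{T2}, we answer the question from \cite{RZ2}.

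\begin{Cor}\label{C2}
Let $\pi=\{2,3\}$. There are infinitely many minimal nonsolvable groups $G$ such that $\Phi(G)$ is a $\pi'$-group and some $\pi$-submaximal subgroup of $G/\Phi(G)$ is not the image of a $\pi$-submaximal subgroup of $G$.
\end{Cor}

One would like to have an analogue of Theorem~\ref{T1} for every finite group, with the holomorph replaced by some overgroup constructed from $G$. Our last result shows that this is impossible.

\begin{Theo}\label{T4}
Suppose that $2,3\in\pi$ and $\X$ is not the class of all finite groups. Then no algorithm decides, given a finite group $G$ and a subgroup $H$, whether $H\in\sm_\X(G)$. This remains true if $G$ is required to be a perfect split extension of an abelian group by a direct power of one simple group depending only on $\X$.
\end{Theo}

When membership in $\X$ is decidable, a computable bound on $|Y|$ would give an algorithm by exhaustive search. Hence we have the following.

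\begin{Cor}\label{C3}
Let $\X$ be the class of solvable groups or of $\{2,3\}$-groups. The least order of a group $Y$ witnessing $H\in\sm_\X(G)$ is not bounded by any computable function of $|G|$.
\end{Cor}

We do not settle the decision problem for classes with $\{2,3\}\nsubseteq\pi$.

\subsection*{Notation in Tables~\ref{tL}--\ref{t3}}

We use the notation of \cite{Atlas}. In particular, $C_n$ is cyclic, $E_q$ is elementary abelian, $D_{2n}$ is dihedral of order $2n$ (so $D_4=E_4$), and $[n]$ is a group of order $n$. The symbol $\ve$ stands for $\pm1$ or its sign, and $B$ is a Borel subgroup of $S$.

An entry is present when the condition under ``Cond.'' holds. It consists of the $\pi$-Hall subgroups $H$ of the subgroups of type $M$; these types are described in Lemma~\ref{Max}. The column ``NCC'' gives the number of conjugacy classes. A row containing $\ve$ or $i$ gives one entry for each value that satisfies the condition.

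\begin{longtable}{|c|l|c|c|c|l|}
\caption{$S=L_2(q)$, $q$ a power of the prime $r$; $d=(2,q-1)$, $a_\ve=((q-\ve)/d)_\pi$}\label{tL}\\ \hline
&Cond.&$M$&$H$&NCC&Exceptional if\\ \hline\hline
1&$r\in\pi$&$B$&$E_q:C_{a_+}$&1&\\ \hline
2&$2,r\notin\pi$, $a_+>1$&$M_+$&$C_{a_+}$&1&\\ \hline
3&$2\notin\pi$, $a_->1$&$M_-$&$C_{a_-}$&1&\\ \hline
4&$2\in\pi$, and either $a_\ve>2$,&$M_\ve$&$D_{2a_\ve}$&1&$3\in\pi$, $a_\ve\in\{3,4\}$,\\
&or $a_\ve=2$ and $3\notin\pi$&&&&$q\equiv\pm1\pmod 8$\\ \hline
5&$2,3\in\pi$, $q\equiv\pm3\pmod8$&$A_4$&$A_4$&1&\\ \hline
6&$2,3\in\pi$, $q\equiv\pm1\pmod8$&$S_4$&$S_4$&2&\\ \hline
\end{longtable}

\begin{longtable}{|c|l|c|c|c|}
\caption{$S=Sz(q)$; $b_0=(q-1)_\pi$, $b_\ve=(q+\ve\sqrt{2q}+1)_\pi$; no entry is exceptional}\label{tS}\\ \hline
&Cond.&$M$&$H$&NCC\\ \hline\hline
7&$2\notin\pi$, $b_i>1$, $i\in\{0,+,-\}$&$M_i$&$C_{b_i}$&1\\ \hline
8&$2\in\pi$&$B$&$[q^2]:C_{b_0}$&1\\ \hline
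9&$2\in\pi$, $b_0>1$&$M_0$&$D_{2b_0}$&1\\ \hline
10&$2\in\pi$, $b_\ve>1$&$M_\ve$&$C_{b_\ve}:C_4$&1\\ \hline
\end{longtable}

\begin{longtable}{|c|l|c|c|c|c|}
\caption{$S=L_3(3)$}\label{t3}\\ \hline
&Cond.&$M$&$H$&NCC&Exceptional\\ \hline\hline
11&$2\in\pi$, $3\notin\pi$&$GL_2(3)$&$SD_{16}$&1&\\ \hline
12&$3\in\pi$, $2\notin\pi$&$B$&$3^{1+2}_+$&1&\\ \hline
13&$13\in\pi$&$C_{13}:C_3$&$C_{13}:C_{3_\pi}$&1&\\ \hline
14&$2,3\in\pi$&$E_9:GL_2(3)$&$M$&2&\\ \hline
15&$2,3\in\pi$&$S_4$&$M$&1&\\ \hline
16&$2,3\in\pi$&$B$&$M$&1&always\\ \hline
17&$2,3\in\pi$&$GL_2(3)$&$M$&1&always\\ \hline
\end{longtable}

For $G=S$ and the class of $\pi$-groups, the tables are those of \cite{GR}, with two corrections to the arXiv version of that paper. The top factors $C_2$ and $C_4$ in rows 9 and 10 are interchanged there. Some dihedral groups of order $2$ or $4$ listed there are not submaximal, for instance $D_4$ in $L_2(27)$ for $\pi=\{2,3\}$. For this reason, and because we need every $\Gamma$ and every $\X$, we derive the tables afresh.

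\section{Preliminaries}

From now on ``separable'' means ``$\X$-separable''. Separable groups are closed under subgroups, quotients and extensions. Hence a group $Y$ has a largest normal separable subgroup $R(Y)$, which contains every subnormal separable subgroup. It also has a least normal subgroup $Y^{\rm sep}$ with separable quotient. If $Y_1\unlhd Y$ and $Y/Y_1$ is separable, then $Y_1^{\rm sep}=Y^{\rm sep}$.

\begin{Lemma}\label{Sep}
\begin{itemize}
\item[$(1)$] A $\pi$-Hall subgroup meets each subnormal subgroup in a $\pi$-Hall subgroup of the latter, and maps onto a $\pi$-Hall subgroup of each quotient.
\item[$(2)$] In a separable group every $\pi$-subgroup belongs to $\X$ and lies in a $\pi$-Hall subgroup, and all $\pi$-Hall subgroups are conjugate.
\item[$(3)$] If $R\unlhd Y$ is separable and $K\in\m_\X(Y)$, then $K\in\Hall_\pi(KR)$ and $KR/R\in\m_\X(Y/R)$.
\end{itemize}
\end{Lemma}

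\begin{proof}
Part (1) is elementary. A separable $\pi$-group has all its composition factors in $\X$, and the rest of (2) is Chunikhin's theorem \cite[Ch.~5, Theorem~3.7]{SuzB}. For (3), let $KR/R\le J/R\in\X$. Then $J$ is separable, so $K\in\Hall_\pi(J)$ by (2), and $J=KR$ by (1).
\end{proof}

\begin{Lemma}[{\cite[Tables 8.1--8.4, 8.16]{BHR}, \cite{Atlas,Suz}}]\label{Max}
Let $S$ be a minimal simple group. Call the following subgroups of $S$ standard.
\begin{itemize}
\item In $L_2(q)$: the Borel subgroups $B=E_q:C_{(q-1)/d}$; the torus normalizers $M_\ve=D_{2(q-\ve)/d}$; the subgroups $A_4$ if $q\equiv\pm3\pmod8$; the subgroups $S_4$ if $q\equiv\pm1\pmod8$.
\item In $Sz(q)$: the Borel subgroups $B=[q^2]:C_{q-1}$; the torus normalizers $M_0=D_{2(q-1)}$ and $M_\ve=C_{q+\ve\sqrt{2q}+1}:C_4$.
\item In $L_3(3)$: the parabolic subgroups $E_9:GL_2(3)$; the subgroups $C_{13}:C_3$ and $S_4$; the Borel subgroups $B=3^{1+2}_+:E_4$; the involution centralizers $GL_2(3)$.
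\end{itemize}
Then the following hold.
\begin{itemize}
\item[$(1)$] If $S\le A\le\Aut(S)$ and $M^*$ is a maximal subgroup of $A$ not containing $S$, then $M^*\cap S$ is standard.
\item[$(2)$] The standard subgroups are maximal in $S$, except for $M_\pm$ in $L_2(7)$ and for $B$ and $GL_2(3)$ in $L_3(3)$.
\item[$(3)$] Each type forms one $\Aut(S)$-invariant conjugacy class, except for $S_4$ in $L_2(q)$ and $E_9:GL_2(3)$ in $L_3(3)$. In these two cases $|\Out(S)|=2$, and there are two classes, interchanged by every outer automorphism.
\item[$(4)$] $\Out(S)$ is solvable.
\end{itemize}
\end{Lemma}

\section{Proof of Theorem~\ref{T1}}

Call a subgroup $A$ of a group $Y$ an {\it atom} if $A$ is subnormal in $Y$, is not separable, and has a unique maximal normal subgroup $A_0$, which is separable. Then $A/A_0$ is nonabelian simple. The first lemma is a form of Wielandt's theory of perfect one-headed subnormal subgroups \cite{W39}. The second adapts the argument given for simple groups in \cite[Lemma~2.8]{GR}.

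\begin{Lemma}\label{Atom1}
Let $A$ be an atom of $Y$ and $R=R(Y)$. Then $A\cap R=A_0$ and $N_Y(A)=N_Y(AR)$. If $A^*\ne A$ is another atom, then $[A,A^*]\le A_0$.
\end{Lemma}

\begin{proof}
The subgroup $A_0$ is subnormal and separable, so it lies in $R$, whereas $A\nleq R$. Thus $A\cap R=A_0$. Every nontrivial quotient of $A$ maps onto $A/A_0$, so $A^{\rm sep}=A$. The factors of a subnormal chain from $A$ to $AR$ are sections of $R$. Therefore $(AR)^{\rm sep}=A$, which gives $N_Y(A)=N_Y(AR)$.

For the same reason $A^*R\ne AR$. Distinct nonabelian simple subnormal subgroups of $Y/R$ commute, so $[A,A^*]\le R$. Then $A^*$ normalizes $AR$ and hence $A$, and $[A,A^*]\le A\cap R=A_0$.
\end{proof}

\begin{Lemma}\label{Atom2}
Let $A$ be an atom of $Y$, $K\in\m_\X(Y)$ and $H=K\cap A$. Then $H\in\Hall_\pi(HA_0)$, and $HA_0/A_0$ contains every $N_K(A)$-invariant $\X$-subgroup of $A/A_0$.
\end{Lemma}

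\begin{proof}
Let bars denote images modulo $R=R(Y)$, so that $\overline A\cong A/A_0$. By Lemma~\ref{Sep}, $K\in\Hall_\pi(KR)$. The subgroup $A\cap KR$ is subnormal in $KR$, so $H\in\Hall_\pi(A\cap KR)$. Since $(A\cap KR)/A_0\cong\overline A\cap\overline K$ is a $\pi$-group, we obtain $A\cap KR=HA_0$. This proves the first claim and shows that $\overline H=\overline A\cap\overline K$.

Let $\overline U\le\overline A$ be an $N_K(A)$-invariant $\X$-subgroup. By Lemma~\ref{Atom1}, $N_K(A)$ is the stabilizer of $\overline A$ in $K$, and the distinct $K$-conjugates of $\overline A$ commute. So the $K$-conjugates of $\overline U$ generate a direct product of copies of $\overline U$, one in each conjugate of $\overline A$. This is an $\X$-group normalized by $\overline K\in\m_\X(\overline Y)$, and therefore it lies in $\overline K$. Thus $\overline U\le\overline A\cap\overline K=\overline H$.
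\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let bars denote images in $S$, and put $\Gamma=\Gamma(G)$. The implication $(c)\Rightarrow(a)$ is immediate.

$(a)\Rightarrow(b)$. Let $H=G\cap K$, where $G$ is subnormal in $Y$ and $K\in\m_\X(Y)$. If $S$ is separable, then $G\le R(Y)$ and $H\in\Hall_\pi(G)$ by Lemma~\ref{Sep}. In this case $\overline H$ is $S$ or $1$, and it equals $S\cap L$ for every $L\in\m_\X(\Gamma)$.

Otherwise $G$ is an atom of $Y$, and $H\in\Hall_\pi(HN)$ by Lemma~\ref{Atom2}. The group $N_K(G)$ induces on $S$ an $\X$-subgroup of $\Gamma$ containing $\overline H$. Choose $L\in\m_\X(\Gamma)$ containing this subgroup. Then $S\cap L$ is an $N_K(G)$-invariant $\X$-subgroup containing $\overline H$. By Lemma~\ref{Atom2} it equals $\overline H$.

$(b)\Rightarrow(c)$. Let $\overline H=S\cap L$ with $L\in\m_\X(\Gamma)$. Choose a subgroup $L^*\le\Aut(G)$ minimal subject to mapping onto $L$. The kernel of $L^*\to L$ lies in $\Phi(L^*)$. Hence it is nilpotent and $\pi(L^*)=\pi(L)$, so $L^*\in\X$.

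The subgroup $HN$ is $L^*$-invariant. The group $HN\rtimes L^*$ is separable and induces $L$ on $S$. Take a $\pi$-Hall subgroup $K_0$ of it containing $H$. By Lemma~\ref{Sep}, $K_0$ belongs to $\X$ and also induces $L$ on $S$. Let $K_0\le K\in\m_\X(G\rtimes\Aut(G))$. Then $K$ induces on $S$ an $\X$-subgroup of $\Gamma$ containing $L$, which must be $L$. Hence $H\le K\cap G\le HN$, and $K\cap G=H$ because $H\in\Hall_\pi(HN)$.

The preimage of a member of $\sm_\X(S,\Gamma)$ is separable, and so it has exactly one class of $\pi$-Hall subgroups. This gives the bijection, which is clearly equivariant. If $H$ is $\X$-maximal, then so is $\overline H$ by Lemma~\ref{Sep}(3). The converse holds because $H\in\Hall_\pi(HN)$.

Pronormality passes to quotients. For the converse we argue as in \cite[Proposition~2]{GR}. If $\overline H$ is pronormal and $g\in G$, then $H^yN=H^gN$ for some $y\in\langle H,H^g\rangle$. Now $H^y$ and $H^g$ are $\pi$-Hall subgroups of the separable group $\langle H^y,H^g\rangle\le\langle H,H^g\rangle$, so they are conjugate in it.
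\end{proof}

\section{Proof of Theorem~\ref{T2} and Corollary~\ref{C1}}

In this section $S\notin\X$ is a minimal simple group, $\pi\cap\pi(S)\ne\varnothing$, and $S\le\Gamma\le\Aut(S)$. Every subgroup of $\Aut(S)$ not containing $S$ is solvable, and its $\X$-maximal subgroups are its $\pi$-Hall subgroups.

\subsection{The list of candidates}

\begin{Pro}\label{Cand}
Every $H\in\sm_\X(S,\Gamma)$ appears in Tables~\ref{tL}--\ref{t3}.
\end{Pro}

\begin{proof}
Write $H=S\cap L$ with $L\in\m_\X(\Gamma)$. We use the following remark.
\begin{itemize}
\item[$(\dagger)$] If $H\le M<S$ and $L$ normalizes $M$, then $H\in\Hall_\pi(M)$.
\end{itemize}
Indeed, $LM\cap S=M$, so $LM$ is solvable and $L\in\Hall_\pi(LM)$.

Since $S\notin\X$, the group $L$ lies in a maximal subgroup of $SL$, and this subgroup does not contain $S$. By Lemma~\ref{Max} and $(\dagger)$, $H$ is a $\pi$-Hall subgroup of a standard subgroup $M$. By Proposition~\ref{WH}, $H\ne1$, and if $H$ has prime power order, then it is a Sylow subgroup of $S$.

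\smallskip
{\it Case $S=L_2(q)$.} Let $M=B$. If $r\in\pi$, we have row 1. Otherwise $H=C_{a_+}$ is normal in a conjugate of $M_+$. Then $2\notin\pi$ by Proposition~\ref{WH}, and we have row 2.

Let $M=M_\ve$ and $2\notin\pi$. Then $H=C_{a_\ve}$ with $a_\ve>1$, and $\ve=-$ gives row 3. If $\ve=+$, then $H$ fixes exactly two points of the projective line. The group $L$ normalizes $H$ and has odd order, so it fixes both points. Thus $L$ normalizes a Borel subgroup containing $H$. By $(\dagger)$ we get $r\notin\pi$, which is row 2.

Let $M=M_\ve$ and $2\in\pi$. Then $|H|=2a_\ve$, and $a_\ve\ne1$ because $4$ divides $|S|$. If $a_\ve=2$, then $q$ is odd and $H$ is a Sylow $2$-subgroup of order $4$ with normalizer $A_4$, so $3\notin\pi$. We have row 4.

Let $M$ be $A_4$ or $S_4$, with $q$ odd. If $2,3\in\pi$, we have row 5 or 6. If $2\notin\pi$, then $H$ is a Sylow subgroup of order $3$, so $r\ne3$ and $N_S(H)$ is conjugate to some $M_\ve$. If $3\notin\pi$, then $H$ is $D_4$ or $D_8$, and $L$ induces a $2$-group of automorphisms on it. So $L$ centralizes an involution $z\in H$, and $C_S(z)$ is conjugate to some $M_\ve$. In both situations $(\dagger)$ returns us to the case $M=M_\ve$.

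\smallskip
{\it Case $S=Sz(q)$.} If $2\notin\pi$, then $H$ is the nontrivial $\pi$-Hall subgroup of a maximal torus, which is row 7. Let $2\in\pi$. Then $M=B$ gives row 8. If $M=M_i$, then $b_i>1$, since a subgroup of order $2$ or $4$ is not a Sylow subgroup. This gives rows 9 and 10.

\smallskip
{\it Case $S=L_3(3)$.} If $13$ divides $|H|$, we have row 13. Otherwise $M\ne C_{13}:C_3$, since a subgroup of order $3$ is not a Sylow subgroup. So $M$ is a $\{2,3\}$-group of order divisible by $6$. If $2,3\in\pi$, then $H=M$ and we have rows 14--17. If not, $H$ is a Sylow subgroup of $S$ and we have row 11 or 12.
\end{proof}

\subsection{Maximality and submaximality of the candidates}

\begin{Pro}\label{Conv}
The nonexceptional entries are $\X$-maximal in $S$ and belong to $\sm_\X(S,\Gamma)$. The exceptional entries are not $\X$-maximal in $S$, and they belong to $\sm_\X(S,\Gamma)$ if and only if $\Gamma\ne S$.
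\end{Pro}

\begin{proof}
Let $H$ be nonexceptional. We check that $H$ is a $\pi$-Hall subgroup of every maximal subgroup of $S$ containing it.

In rows 5, 6, 14 and 15 the subgroup $H$ is itself maximal. In rows 11--13 the claim follows by comparing orders. In rows 1 and 8, $H$ contains a Sylow subgroup for the defining characteristic, so its maximal overgroups are Borel subgroups.

In rows 2 and 3, the $\pi$-Hall subgroups of maximal subgroups have orders among $1$, $3$, $a_+$, $a_-$ and, when $r\in\pi$, $qa_+$. As $q,a_+,a_-$ are pairwise coprime, none of these is a proper multiple of $|H|$. Row 7 is similar, since $b_0,b_+,b_-$ are pairwise coprime. In rows 9 and 10, $H$ has no normal Sylow $2$-subgroup, so it is not in a Borel subgroup. Coprimality excludes the other types $M_j$.

Consider row 4. The group $H$ is not in a Borel subgroup: for even $q$ it has no normal Sylow $2$-subgroup, and for odd $q$ it is a noncyclic $r'$-group. It is not in a conjugate of $M_{-\ve}$, because $a_\ve>1$ is coprime to $(q+\ve)/d$. If $a_\ve=2$, then $3\notin\pi$ and $H$ is a Sylow $2$-subgroup of $S$, so it is a $\pi$-Hall subgroup of any $A_4$ containing it. If $a_\ve>2$, then $H$ is not in $A_4$, and it can lie in $S_4$ only when $q\equiv\pm1\pmod8$ and $a_\ve\in\{3,4\}$. For a nonexceptional entry this forces $3\notin\pi$, and then $H=D_8\in\Hall_\pi(S_4)$.

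Thus $H\in\m_\X(S)$. Hence $H=S\cap L$ for every $L\in\m_\X(\Gamma)$ containing $H$.

Now let $H$ be exceptional, so that $|\Out(S)|=2$. We claim that $H$ is properly contained in some $\X$-subgroup of $S$, and that every such $\X$-subgroup belongs to row 6 or row 14.

In row 4 with $a_\ve=4$, the group $H$ is a Sylow $2$-subgroup of $S$, so it lies in an $S_4$. If $a_\ve=3$, then $H$ is a $\pi$-Hall subgroup of the normalizer of a Sylow $3$-subgroup. So is any $S_3<S_4$, and again $H$ lies in an $S_4$. By the discussion of row 4, a larger $\X$-subgroup lies in an $S_4$, and $H$ is maximal in $S_4$. In rows 16 and 17, the maximal overgroups of $H$ are parabolic by their orders. In a parabolic overgroup, $H$ either has index $4$ and is a Borel subgroup, or is a complement to the irreducible module $E_9$. In both cases it is maximal there. The claim follows.

In particular, $H\notin\m_\X(S)=\sm_\X(S,S)$. Let $\Gamma=\Aut(S)$. The class of $H$ is $\Gamma$-invariant, so some $2$-element $t\in\Gamma\setminus S$ normalizes $H$. Take $L\in\m_\X(\Gamma)$ containing $H\langle t\rangle$. Then $t$ normalizes $S\cap L$. By Lemma~\ref{Max}(3), it normalizes no subgroup from rows 6 and 14. Therefore $S\cap L=H$.
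\end{proof}

\subsection{Pronormality and conjugacy}

\begin{Pro}\label{Pron}
Every subgroup $H$ in Tables~\ref{tL}--\ref{t3} is pronormal in $S$.
\end{Pro}

\begin{proof}
Let $g\in S$ and $J=\langle H,H^g\rangle$. We may assume that $J<S$, so $J$ is solvable. If $H\in\m_\X(S)$, then $H$ and $H^g$ are $\pi$-Hall subgroups of $J$, and they are conjugate in $J$.

An exceptional $H$ contains a Sylow subgroup $P$ of $S$ such that $H\in\Hall_\pi(N_S(Z(P)))$. Take $P$ to be a $2$-group for $D_8$ and $GL_2(3)$, and a $3$-group for $D_6$ and row 16. Choose $x\in J$ with $P^{gx}=P$. Then $H$ and $H^{gx}$ are $\pi$-Hall subgroups of the solvable group $N_J(Z(P))$, so they are conjugate in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} and Corollary~\ref{C1}]
Since $\Phi(G)$ is nilpotent and $\pi(G)=\pi(S)$, we have $G\in\X$ if and only if $S\in\X$. So Propositions~\ref{Cand} and~\ref{Conv} apply, and they determine $\sm_\X(S,\Gamma(G))$ and its $\X$-maximal members.

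Distinct entries consist of nonisomorphic groups. By Hall's theorem and Lemma~\ref{Max}(3), each entry outside rows 6 and 14 is a single $\Aut(S)$-invariant class. Rows 6 and 14 each consist of two classes interchanged by the outer automorphisms. Theorem~\ref{T1} transfers these facts and Proposition~\ref{Pron} to $G$. This proves Theorem~\ref{T2}.

Applied to $S$ itself, the theorem shows that $\sm_\X(S)\setminus\m_\X(S)$ consists of the exceptional entries. This gives Corollary~\ref{C1}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S3}

We apply the method of Bryant and Kov\'acs \cite{BK} inside the universal Frattini cover of $S$. The next lemma is a variant of their theorem on regular submodules of Lie powers, and we include a proof. Let $\mathcal L_n(V)$ be the component of degree $n$ of the free Lie algebra on a vector space $V$.

\begin{Lemma}\label{Lie}
Let $V$ be an $\F_p$-space of finite dimension at least $2$, and let $E\le GL(V)$ contain the scalars. Then, for some $n\ge2$, the group $E$ is the stabilizer in $GL(V)$ of a subspace of $\mathcal L_n(V)$.
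\end{Lemma}

\begin{proof}
Put $P=PGL(V)$ and choose $n>|P|$ divisible by $p-1$. Then $P$ acts on $\mathcal L_n(V)$. It suffices to embed the regular module $\F_pP$ in $\mathcal L_n(V)$, because the span in $\F_pP$ of the image of $E$ has stabilizer $E$.

Over a sufficiently large finite field $k\supseteq\F_p$, there is a linear form $\lambda$ on $V\otimes k$ which is not an eigenvector of any nonscalar element of $GL(V)$. Let $\mu$ be a form independent of $\lambda$. Consider the Lie algebra with basis $a,b$ and $[b,a]=b$. The map $v\mapsto\lambda(v)a+\mu(v)b$ extends to the free Lie algebra. It yields a linear form $f$ on $\mathcal L_n(V)\otimes k$ with
$$f([v_1,\dots,v_n])=\bigl(\mu(v_1)\lambda(v_2)-\lambda(v_1)\mu(v_2)\bigr)\lambda(v_3)\cdots\lambda(v_n).$$
For every $1\ne g\in P$ there is a vector $v$ with $\lambda(vg)=0\ne\lambda(v)$. Placing such vectors among $v_3,\dots,v_n$, we obtain a commutator $x$ with $f(x)\ne0$ and $f(xg)=0$ for all $g\ne1$. Hence the elements $xg$, $g\in P$, are linearly independent.

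So $kP$ embeds in $\mathcal L_n(V)\otimes k$, and it is a direct summand because it is injective. As $\F_pP$-modules, these two modules are the sums of $[k:\F_p]$ copies of $\F_pP$ and of $\mathcal L_n(V)$, respectively. By the Krull--Schmidt theorem, $\F_pP$ is a direct summand of $\mathcal L_n(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Subgroups of profinite groups are taken to be closed. Let $\widehat S$ be the universal Frattini cover of $S$. It is a finitely generated projective profinite group with $\widehat S/\Phi(\widehat S)=S$, and its pro-$p$ subgroups are free pro-$p$ groups \cite[Ch.~22]{FJ}. Write $\Phi(\widehat S)=F\times F_{p'}$, where $F$ is the Sylow $p$-subgroup. Then $F$ is free of finite rank. It is infinite, since it has finite index in a nontrivial free Sylow $p$-subgroup of $\widehat S$.

If $N\le\Phi(\widehat S)$ is open and normal in $\widehat S$, then every automorphism of $\widehat S/N$ lifts to $\widehat S$. Indeed, projectivity gives a lifting endomorphism. It is surjective because $N\le\Phi(\widehat S)$, and it is then injective because $\widehat S$ is finitely generated. In particular, the natural map $\sigma:\Aut(\widehat S)\to\Aut(S)$ is onto.

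The group $S$ acts on $V=F/\Phi(F)$. Suppose that this action is trivial. Then $\widehat S/C_{\widehat S}(F)$ is a pro-$p$ group. As $S$ is the only simple quotient of $\widehat S$, it follows that $F$ is central. The finite quotients of $\widehat S/F_{p'}$ are then perfect central extensions of $S$ of unbounded order, which is impossible. Therefore $S\le GL(V)$ and $\dim V\ge2$.

Let $E$ consist of those elements of $N_{GL(V)}(S)$ which induce on $S$ an element of $\Gamma$. It contains $S$ and the scalars. An automorphism $\alpha$ of $\widehat S$ acts on $V$ as an element of $E$ if and only if $\sigma(\alpha)\in\Gamma$. By Lemma~\ref{Lie}, $E$ is the stabilizer of a subspace $W\le\mathcal L_n(V)$ with $n\ge2$.

Let $\gamma_n$ be the $n$-th term of the lower central series of $F$. By the Magnus--Witt theorem \cite[Theorem~5.12]{MKS}, there is an $\Aut(F)$-equivariant isomorphism
$$\gamma_n/\gamma_n^p\gamma_{n+1}\cong\mathcal L_n(V).$$
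Let $W_1\le\gamma_n$ be the preimage of $W$. It is normal in $\widehat S$, since $S\le E$. The section above is finite, so every sufficiently small open characteristic subgroup $C$ of $F$ satisfies $C\cap\gamma_n\le\gamma_n^p\gamma_{n+1}$. For such a $C$ put
$$N=W_1C\times F_{p'},\qquad G=\widehat S/N.$$
Then $\Phi(G)=\Phi(\widehat S)/N$ is a finite $p$-group and $G/\Phi(G)=S$.

We have $N\cap\gamma_n=W_1$. Hence $\alpha\in\Aut(\widehat S)$ preserves $N$ if and only if it preserves $W$, that is, if and only if $\sigma(\alpha)\in\Gamma$. By the lifting property, $\Gamma(G)=\Gamma$. Finally, $W_1\le[F,F]$ and $F/[F,F]$ is infinite, so $|G|$ is unbounded as $C$ shrinks.
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{S4}

In this section $2,3\in\pi$ and $\X$ is not the class of all groups. We attach a pair $H\le G$ to each edge-coloured graph, so that $H$ is submaximal exactly when the graph embeds in a Cayley graph of an $\X$-group. We then reduce a word problem to this embedding problem.

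\subsection{Groups associated with coloured graphs}

Every finite group embeds in some $GL_m(2)$. Let $m$ be least with $S=GL_m(2)\notin\X$. Then $m\ge3$, and $S$ is simple and not separable.

Let $U$ be the natural $\F_2S$-module, and let $P_1,P_2$ be the stabilizers of a point and of a hyperplane containing it. Both are isomorphic to $E_{2^{m-1}}:GL_{m-1}(2)$, so they belong to $\X$. The subgroup $D=P_1\cap P_2$ is self-normalizing, and its overgroups in $S$ are $D,P_1,P_2,S$. We have $\Aut(S)=S\langle\delta\rangle$ for a graph involution $\delta$ interchanging $P_1$ and $P_2$. The modules $U$ and $U^\delta$ are absolutely irreducible and not isomorphic.

An {\it $n$-graph} is a finite connected graph without loops, possibly with multiple edges, whose edges are coloured by $1,\dots,n$ so that every colour occurs and the edges at each vertex have distinct colours. Embeddings and automorphisms are required to preserve colours. If $Q$ is generated by involutions $a_1,\dots,a_n$, not necessarily distinct, then $\Cay(Q)$ is the $n$-graph with vertex set $Q$ whose edges of colour $i$ are the pairs $\{g,a_ig\}$.

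Let $\Lambda$ be an $n$-graph. For each vertex $v$, let $V_v$ be a copy of $U^{\otimes n}$. For each edge $e$ of colour $i$ with ends $v,w$, put
$$S_e=\{(x_v,x_w)\in S\times S\mid x_w=x_v^\delta\}\cong S,\qquad D_e=S_e\cap(D\times D).$$
This is symmetric in $v$ and $w$. Let $T_e$ be the direct sum of $i$ copies of the augmentation ideal of $\F_3S_e$.

An element $(x_v,x_w)\in S_e$ acts as $x_v$ on the $i$-th tensor factor of $V_v$, as $x_w$ on the $i$-th tensor factor of $V_w$, and by multiplication on $T_e$. It acts trivially on all other $V_u$ and $T_{e'}$. The actions of different groups $S_e$ commute. Put
$$W=\bigoplus_vV_v\oplus\bigoplus_eT_e,\qquad G(\Lambda)=W\rtimes\prod_eS_e,\qquad H(\Lambda)=W\rtimes\prod_eD_e.$$
Then $H(\Lambda)\in\X$.

Since $S$ is perfect, $[T_e,S_e]=T_e$. Thus $[W,S_e]=V_v\oplus V_w\oplus T_e$, and
$$A_e=(V_v\oplus V_w\oplus T_e)\rtimes S_e$$
is the normal closure of $S_e$ in $G(\Lambda)$. It is perfect, and the abelian group $[W,S_e]$ is its unique maximal normal subgroup. So $A_e$ is an atom. The group $G(\Lambda)$ is the product of the $A_e$, and hence it is perfect.

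The edge $e$ can be read off from $A_e$. Its colour is determined by $|O_3(A_e)|$. The subgroups $V_v$ and $V_w$ are the two homogeneous components of the module $O_2(A_e)$, and every automorphism of $A_e$ that is outer on the simple quotient interchanges them.

\begin{Pro}\label{Graph}
$H(\Lambda)\in\sm_\X(G(\Lambda))$ if and only if $\Lambda$ embeds in $\Cay(Q)$ for some $\X$-group $Q$ generated by $n$ involutions.
\end{Pro}

\begin{proof}
Suppose that $\Lambda\subseteq\Delta=\Cay(Q)$. Then $G(\Lambda)$ is the product of the subgroups $A_e\unlhd G(\Delta)$ with $e\in\Lambda$. The group $Q$ acts on $\Delta$ by right multiplication, hence it acts on $G(\Delta)$ and normalizes $H(\Delta)$. Put
$$Y=G(\Delta)\rtimes Q,\qquad K=H(\Delta)Q\in\X.$$
Then $G(\Lambda)$ is subnormal in $Y$ and $K\cap G(\Lambda)=H(\Lambda)$.

Let $K\le K^*\le Y$ with $K^*\in\X$. The element $g^{-1}a_ig\in Q$ reverses the edge $e=\{g,a_ig\}$, so it induces $\delta$ on $S_e$. The projection of $K^*\cap G(\Delta)$ to $S_e$ is therefore a $\delta$-invariant $\X$-subgroup containing $D_e$, and so it equals $D_e$. Hence $K^*=K$, and $K\in\m_\X(Y)$.

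Conversely, let $G(\Lambda)$ be subnormal in $Y$, and let $K\in\m_\X(Y)$ satisfy $K\cap G(\Lambda)=H(\Lambda)$. Each $A_e$ is an atom of $Y$. Identify its simple quotient with $S$, so that $K\cap A_e$ maps onto $D$. The group $N_K(A_e)$ normalizes $D$. If it induced only inner automorphisms on $S$, it would induce a subgroup of $N_S(D)=D$. It would then normalize $P_1$, contrary to Lemma~\ref{Atom2}. So some element of $K$ interchanges the subgroups $V_v$ and $V_w$ of $A_e$.

Define a coloured graph $\Theta$ as follows. Its edges are the $K$-conjugates of the subgroups $A_e$, $e\in\Lambda$. The ends of an edge $A$ are the two homogeneous components of $O_2(A)$, and the colour of $A$ is given by $|O_3(A)|$. Then $\Lambda$ is a subgraph of $\Theta$, and $K$ acts on $\Theta$ preserving colours. Since $\Lambda$ is connected, the previous paragraph shows that $K$ is transitive on the vertices. Consequently, each vertex lies on at least one edge of every colour.

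Let $A_1,\dots,A_t$ be distinct edges at a vertex $V$. The maximal normal subgroup of $A_j$ is abelian and contains $V$, so it centralizes $V$. By Lemma~\ref{Atom1}, the images of $A_1,\dots,A_t$ in $GL(V)$ commute pairwise. As an $A_j$-module, $V$ is a sum of copies of one absolutely irreducible module of dimension $m$. So the image of $A_j$ spans a unital subalgebra of ${\rm End}(V)$ isomorphic to $M_m(\F_2)$. These subalgebras commute, and they make $V$ a module for $M_m(\F_2)^{\otimes t}\cong M_{m^t}(\F_2)$. Thus $m^t$ divides $\dim V=m^n$, and $t\le n$.

It follows that each vertex of $\Theta$ lies on exactly one edge of each colour. Let $\Theta_0$ be the component containing $\Lambda$, and let $Q$ be the group induced on $\Theta_0$ by its stabilizer in $K$. Then $Q\in\X$, and $Q$ is transitive on the vertices of $\Theta_0$. An element fixing a vertex fixes all its neighbours, so $Q$ is regular.

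Fix a vertex $v_0$, and let $a_i\in Q$ take $v_0$ to its neighbour along the edge of colour $i$. Then $a_i$ reverses this edge, so it is an involution. The neighbour of $v_0^g$ along the edge of colour $i$ is $v_0^{a_ig}$. Hence the $a_i$ generate $Q$, and $\Theta_0\cong\Cay(Q)$.
\end{proof}

\subsection{An inseparable word problem}

Results of the following kind are due to Gurevich \cite{Gu} for finite semigroups, to Slobodskoi \cite{Sl} for finite groups, and to Kharlampovich \cite{Kh} for finite nilpotent groups. We derive the exact form we need from a theorem of Krsti\'c and McCool \cite[Theorem~3]{KM}: the Steinberg group $\St_4(R)$ of a finitely presented ring $R$ is finitely presented. Similar congruence kernels and their truncations are used for another purpose in \cite{OA}.

\begin{Lemma}\label{Word}
There are a finitely presented group $P$ and a computable sequence of words $w_1,w_2,\dots$ in its generators such that no recursive set contains $\{k\mid w_k=1\text{ in }P\}$ and is disjoint from $\{k\mid w_k\ne1\text{ in some finite $2$-group quotient of }P\}$.
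\end{Lemma}

\begin{proof}
Take a deterministic Turing machine with two halting states $q_0,q_1$ such that the sets $I_0,I_1$ of inputs leading to them are recursively inseparable. Encode its configurations by words over a finite alphabet $Z$ in Post's usual way \cite[Ch.~12]{Rot}. The steps of the machine are then given by finitely many rules $\ell\to\ell'$, where $\ell,\ell'$ are nonempty words with $|\ell|\le|\ell'|$. Applying a rule forwards or backwards to a configuration gives a configuration one step later or one step earlier. Let $u_k$ be the initial configuration for the input $k$.

Let $R$ be the quotient of the free algebra $\F_2\langle Z\rangle$ by the relations $\ell=\ell'$ and $q_0=0$. Let $J$ be the ideal generated by $Z$, so that $R/J=\F_2$. If $k\in I_0$, then $u_k=0$ in $R$.

Let $k\in I_1$, and let $\mathcal C$ be the set of words obtainable from $u_k$ by applying the rules in either direction. By determinism, all members of $\mathcal C$ lead to the same final configuration. So none of them contains $q_0$, and their lengths are less than some $t$. The linear form on $\F_2\langle Z\rangle$ that adds up the coefficients of the words in $\mathcal C$ vanishes on the ideal of relations and on all words of length at least $t$. It takes the value $1$ on $u_k$. Hence $u_k\ne0$ in $R/J^t$.

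Let $P$ be the kernel of $\St_4(R)\to GL_4(\F_2)$. It has finite index, so it is finitely presented. It contains the Steinberg generator $x_{12}(u_k)$. Using $[x_{ih}(a),x_{hj}(b)]=x_{ij}(ab)$ and Reidemeister--Schreier rewriting, we can compute a word $w_k$ representing this element.

If $k\in I_0$, then $w_k=1$. If $k\in I_1$, then $w_k$ has nontrivial image in $GL_4(R/J^t)$. The image of $P$ there consists of matrices congruent to the identity modulo $J$, and so it is a finite $2$-group.
\end{proof}

\begin{Lemma}\label{Inv}
Every finite $2$-group embeds in a finite $2$-group in which each of its elements is a product of two involutions.
\end{Lemma}

\begin{proof}
Embed the group in an iterated wreath product $W_j=W_{j-1}\wr\langle t\rangle$, where $|t|=2$ and $W_0=1$. By induction on $j$, every element of $W_j$ is a product $ab$ with $a^2=b^2=1$. This is clear in the base group. An element $(g,h)t$ with $gh=ab$ is conjugate to $(a,b)\cdot t$, which has the required form. Finally, in $W_j\times\langle z\rangle$ with $|z|=2$ we have $ab=(az)(bz)$, and both factors are involutions.
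\end{proof}

\subsection{The reduction}

The passage from a word problem to the embedding of finite partial structures goes back to Evans \cite{Ev}; compare also \cite{BW}.

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $P=\langle x_1,\dots,x_s\mid r_1,\dots,r_l\rangle$ and $w_k$ be as in Lemma~\ref{Word}, and put $n=2s$. In the words $r_j$ and $w_k$ replace $x_i$ by $a_{2i-1}a_{2i}$ and $x_i^{-1}$ by $a_{2i}a_{2i-1}$. We regard the results as sequences of colours. In a Cayley graph, a path with a given sequence of colours is closed if and only if the corresponding word equals $1$.

Let $c_k$ be $n+1$ plus the total length of the new words $r_1,\dots,r_l,w_k$. Let $\mathcal G_k$ be the set of $n$-graphs with at most $c_k$ vertices having a vertex from which every $r_j$ can be read along a closed path and $w_k$ can be read along a nonclosed path. Up to isomorphism, $\mathcal G_k$ is finite and computable from $k$.

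Suppose that some $\Lambda\in\mathcal G_k$ embeds in $\Cay(Q)$. Then $x_i\mapsto a_{2i-1}a_{2i}$ defines a homomorphism $P\to Q$ which does not kill $w_k$. So if $w_k=1$ in $P$, Proposition~\ref{Graph} shows that $H(\Lambda)\notin\sm_\X(G(\Lambda))$ for all $\Lambda\in\mathcal G_k$.

Now suppose that $w_k\ne1$ in a finite $2$-group quotient of $P$. By Lemma~\ref{Inv}, we can write the image of each $x_i$ as $a_{2i-1}a_{2i}$, where the $a_j$ are involutions generating a finite $2$-group $Q$. Note that $Q\in\X$. In $\Cay(Q)$, take the $n$ edges at the identity together with the paths from the identity labelled by $r_1,\dots,r_l,w_k$. They form a graph $\Lambda\in\mathcal G_k$, and $H(\Lambda)\in\sm_\X(G(\Lambda))$ by Proposition~\ref{Graph}.

The pair $(G(\Lambda),H(\Lambda))$ is computable from $\Lambda$, and $G(\Lambda)$ has the structure stated in the theorem. An algorithm deciding submaximality for these pairs would therefore separate the two sets in Lemma~\ref{Word}. This is a contradiction.
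\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} J.~N.~Bray, D.~F.~Holt, C.~M.~Roney-Dougal, The Maximal Subgroups of the Low-Dimensional Finite Classical Groups, Cambridge Univ. Press, 2013.

\bibitem{BW} M.~R.~Bridson, H.~Wilton, Undecidability and the developability of permutoids and rigid pseudogroups, Forum Math. Sigma, 5 (2017), e10.

\bibitem{BK} R.~M.~Bryant, L.~G.~Kov\'acs, Lie representations and groups of prime power order, J. London Math. Soc. (2), 17 (1978), 415--421.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, Atlas of Finite Groups, Clarendon Press, 1985.

\bibitem{Ev} T.~Evans, Embeddability and the word problem, J. London Math. Soc., 28 (1953), 76--80.

\bibitem{FJ} M.~D.~Fried, M.~Jarden, Field Arithmetic, 3rd ed., Springer, 2008.

\bibitem{GR} W.~Guo, D.~O.~Revin, Classification and properties of the $\pi$-submaximal subgroups in minimal nonsolvable groups, Bull. Math. Sci., 8:2 (2018), 325--351; arXiv:1706.02016 (we follow the numbering of the arXiv version).

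\bibitem{Gu} Yu.~Gurevich, The word problem for some classes of semigroups, Algebra i Logika, 5:5 (1966), 25--35.

\bibitem{Kh} O.~G.~Kharlampovich, Universal theory of the class of finite nilpotent groups is unsolvable, Math. Notes, 33:4 (1983), 254--263.

\bibitem{KM} S.~Krsti\'c, J.~McCool, Presenting $GL_n(k\langle T\rangle)$, J. Pure Appl. Algebra, 141 (1999), 175--183.

\bibitem{MKS} W.~Magnus, A.~Karrass, D.~Solitar, Combinatorial Group Theory, Interscience, 1966.

\bibitem{OA} OpenAI, An infinite finitely presented residually finite $2$-group, preprint, 2026, github.com/openai/math.

\bibitem{RSV} D.~Revin, S.~Skresanov, A.~Vasil'ev, The Wielandt--Hartley theorem for submaximal $\X$-subgroups, Monatsh. Math., 193:1 (2020), 143--155.

\bibitem{RZ1} D.~O.~Revin, A.~V.~Zavarnitsine, On the behavior of $\pi$-submaximal subgroups under homomorphisms, arXiv:1907.04994.

\bibitem{RZ2} D.~O.~Revin, A.~V.~Zavarnitsine, The behavior of $\pi$-submaximal subgroups under homomorphisms with $\pi$-separable kernels, arXiv:2006.09752.

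\bibitem{RZ3} D.~O.~Revin, A.~V.~Zavarnitsine, Automorphisms of nonsplit extensions of $2$-groups by $PSL_2(q)$, arXiv:2104.09201.

\bibitem{Rot} J.~J.~Rotman, An Introduction to the Theory of Groups, 4th ed., Springer, 1995.

\bibitem{Sl} A.~M.~Slobodskoi, Undecidability of the universal theory of finite groups, Algebra i Logika, 20:2 (1981), 207--230.

\bibitem{Suz} M.~Suzuki, On a class of doubly transitive groups, Ann. of Math., 75:1 (1962), 105--145.

\bibitem{SuzB} M.~Suzuki, Group Theory II, Springer, 1986.

\bibitem{Th} J.~G.~Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, Bull. Amer. Math. Soc., 74 (1968), 383--437.

\bibitem{W39} H.~Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, Math. Z., 45 (1939), 209--244.

\bibitem{W80} H.~Wielandt, Zusammengesetzte Gruppen: H\"olders Programm heute, Proc. Sympos. Pure Math., 37, Amer. Math. Soc., 1980, 161--173.

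\bibitem{Z} A.~V.~Zavarnitsine, Automorphisms of nonsplit coverings of $PSL_2(q)$ in odd characteristic dividing $q-1$, arXiv:2209.04591.

\end{thebibliography}
\end{document}
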